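\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Absolute Reconstruction for Sums of Cubes\\ from a Single Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koiran and Skomra proved that one can decide in polynomial time whether a cubic form in $n$ variables is a sum of cubes of linearly independent real or complex linear forms. Their algorithms use only arithmetic operations and tests, and they remain polynomial in the bit model on rational inputs. We give a short proof of this theorem, including its deterministic version. It rests on two facts:
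\begin{itemize}
\item[(i)] A decomposition exists if and only if an explicit linear system is satisfied by some matrix with $n$ distinct eigenvalues in the ground field.
\item[(ii)] This condition on the eigenvalues can be read off Hermite's matrix of traces.
\end{itemize}
The proof involves no simultaneous diagonalization, no commutativity argument, no polynomial gcd and no reduction to fewer variables.
\end{abstract}

\section{Introduction}

Let $\kk$ be the field of real or complex numbers, and let $f \in \kk[x_1,\ldots,x_n]$ be a cubic form. We say that $f$ is a {\em sum of independent cubes} over $\kk$ if
\begin{equation} \label{eq:decomp}
f(x)=\sum_{i=1}^r (a_i^T x)^3
\end{equation}
for some linearly independent vectors $a_1,\ldots,a_r \in \kk^n$, where $0 \leq r \leq n$. The case $r=n$ is known as {\em equivalence} to $P_3=x_1^3+\cdots+x_n^3$.

\subsection{Testing for sums of cubes}

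The purpose of this paper is to give a simpler proof of the main result of Koiran and Skomra~\cite{KS}, which we state in its strongest form.

\begin{theorem} \label{th:main}
For $\kk=\rr$ and for $\kk=\cc$, there is a deterministic algorithm which decides from the coefficients of a cubic form $f$ whether it is a sum of independent cubes over $\kk$, and if so finds the number $r$ of terms. In particular, it decides equivalence to $P_3$. Moreover:
\begin{itemize}
\item[(i)] It performs $n^{O(1)}$ arithmetic operations and tests (equality tests over $\cc$, comparisons over $\rr$).
\item[(ii)] When $f$ has rational coefficients, its bit complexity is polynomial.
\end{itemize}
\end{theorem}

In (ii) the vectors $a_i$ are still sought in $\kk^n$. They may be irrational, so the algorithm has to reach its decision without computing them. The results of~\cite{KS} on identity testing and Lie algebras are a separate matter and are not treated here.

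\subsection{Our approach}

Let $H$ be the Hessian matrix of $f$. We look for a matrix $X$ such that $HX$ is symmetric, which is a linear condition on $X$. As in the spectral theorem, eigenvectors of $X$ with different eigenvalues are then orthogonal for $H$. If $X$ has $n$ distinct eigenvalues, all the mixed derivatives of $f$ therefore vanish in a basis of eigenvectors, and $f$ is a sum of independent cubes.

One matrix is thus a complete certificate, whatever the value of $r$. Over~$\cc$, a random solution of the linear system will do. To find a certificate deterministically, over either field, we need to understand the solutions only when $f$ is of the form~(\ref{eq:decomp}). In that case they can be written down at once.

\subsection{Comparison with previous proofs}

The proof in~\cite{KS} reduces to $r=n$ by minimizing the number of variables, and finds an invertible linear combination of the slices of $f$. It then applies a criterion for simultaneous diagonalization by congruence, which is developed there for each of the two fields. The resulting diagonalizability tests use squarefree parts of characteristic polynomials and real root counting, with subresultants to control bit sizes. Koiran and Saha~\cite{KSaha} give a faster randomized test, whose analysis builds on the same criterion.

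The shortest earlier route that we know goes through the solution space of our linear system. This space is the {\em center} of $f$, introduced by Harrison~\cite{Harrison} and put to algorithmic use by Saxena~\cite{Saxena}. Building on Huang, Lu, Ye and Zhang~\cite[Theorem~4.3]{HLYZ}, Fang, Huang and Li~\cite[Sections~2 and~3]{FHL} proceed as follows. They reduce $f$ to a form without redundant variables and check the dimension of its center. Then they test each matrix in a basis of the center for diagonalizability, by computing its minimal polynomial and running Euclid's algorithm. Correctness follows from Harrison's theorem that the center of such a form is commutative, and from simultaneous diagonalization. They work over $\cc$ and count arithmetic operations. To reach Theorem~\ref{th:main} in this way, one must still add real root counting and a bit size analysis of the gcd computations.

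We keep the definition of the center and its computation for a sum of cubes. We drop the reduction of $f$, the commutativity theorem, simultaneous diagonalization, minimal polynomials and gcds. In their place we use one Hankel matrix and, for the deterministic algorithm, a few extra linear equations and a bound on the number of roots of a univariate polynomial. Beyond elementary linear algebra, the only result quoted in the proof of Theorem~\ref{th:main} is that Gaussian elimination takes polynomial time.

The individual ingredients are not new. Theorem~\ref{th:cert} is a one-matrix variant of the correspondence between decompositions and idempotents of the center~\cite{Harrison,HLYZ,FHH}. Separating the terms of a tensor by the eigenvalues of one generic matrix is the principle of Jennrich's algorithm~\cite{Harshman}. Lemma~\ref{lem:hermite} is due to Hermite, whose quadratic form is mentioned in~\cite{KS} as one way of counting real roots. Derandomization along a moment curve is also used in~\cite{KS}. Our contribution is to show that these ingredients suffice on their own. The gain is in the proof and not in speed: we use $O(n^7)$ arithmetic operations, which is more than the randomized tests of~\cite{KS,KSaha}.

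\subsection{Organization of the paper}

Section~\ref{sec:prelim} recalls Hermite's test, and Section~\ref{sec:cert} establishes the certificate. The randomized algorithm over $\cc$ follows immediately in Section~\ref{sec:random}. Theorem~\ref{th:main} is proved in Section~\ref{sec:deter}, independently of Section~\ref{sec:random}. As a complement, Section~\ref{sec:KS} derives from the same certificate the correctness of the two specific algorithms of~\cite{KS}.

\section{Preliminaries} \label{sec:prelim}

Gaussian elimination finds the pivot columns and a kernel basis of a $p \times q$ matrix, and its determinant if $p=q$, with $O(pq^2)$ arithmetic operations and equality tests. On rational matrices its bit complexity is polynomial (Edmonds~\cite{Edmonds}; see also~\cite[Section~3.3]{Schrijver}).

\begin{definition}
A matrix $X \in M_n(\kk)$ is {\em simple over $\kk$} if it has $n$ distinct eigenvalues in $\kk$. Its {\em Hermite matrix} is $G(X)=(\tr X^{i+j})_{0 \leq i,j<n}$.
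\end{definition}

\begin{lemma}[Hermite] \label{lem:hermite}
A complex matrix $X$ is simple over $\cc$ iff $\det G(X) \neq 0$. A real matrix $X$ is simple over $\rr$ iff $G(X)$ is positive definite.
\end{lemma}

\begin{proof}
Let $\lambda_1,\ldots,\lambda_n$ be the complex eigenvalues of $X$. Then $G(X)=V^TV$, where $V=(\lambda_k^j)_{1 \leq k \leq n,\, 0 \leq j<n}$ is their Vandermonde matrix. This gives the first claim and the ``only if'' part of the second.

Suppose now that $X$ is real and $G(X)$ is positive definite, so that the $\lambda_k$ are distinct. If one of them is not real, let $p$ be the polynomial of degree less than $n$ equal to $\sqrt{-1}$ at this eigenvalue, to $-\sqrt{-1}$ at its conjugate, and to $0$ at the other eigenvalues. The conjugate polynomial takes the same values, so the coefficient vector $c$ of $p$ is real. But $c^TG(X)c=\sum_k p(\lambda_k)^2=-2$, a contradiction.
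\end{proof}

A real symmetric matrix is positive definite iff its leading principal minors are positive. Over either field, simplicity can therefore be tested with at most $2n$ matrix products and $n$ determinants, hence with $O(n^4)$ operations. For rational $X$ this takes polynomial time in the bit model. Indeed, if $X=Y/q$ where $q$ is a common denominator and the integer matrix $Y$ has entries at most $M$ in absolute value, then $X^k=Y^k/q^k$ and the entries of $Y^k$ are at most $(nM)^k$ in absolute value.

\section{The decomposition problem} \label{sec:cert}

The Hessian matrix $H(x)=(\partial^2 f/\partial x_i \partial x_j)$ of a cubic form is linear in $x$:
$$H(x)=x_1S_1+\cdots+x_nS_n.$$
We call the symmetric matrices $S_k$ the {\em slices} of $f$ (they are $6$ times the slices of~\cite{KS}). Their entries are the coefficients of $f$ multiplied by $1$, $2$ or $6$.

\begin{definition}[Harrison]
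The {\em center} $Z(f)$ is the space of all $X \in M_n(\kk)$ such that $H(x)X$ is symmetric for every $x$. Equivalently, it is the solution space of the linear system
$$S_kX=X^TS_k \qquad (k=1,\ldots,n).$$
\end{definition}

\begin{lemma} \label{lem:positive}
Suppose that $f$ is a sum of independent cubes as in~(\ref{eq:decomp}).
\begin{itemize}
\item[(i)] The columns of $S_1,\ldots,S_n$ span the same space as $a_1,\ldots,a_r$.
\item[(ii)] A matrix $X$ lies in $Z(f)$ iff $a_1^T,\ldots,a_r^T$ are left eigenvectors of $X$.
\end{itemize}
\end{lemma}

\begin{proof}
We have
\begin{equation} \label{eq:hessian}
H(x)=6\sum_{i=1}^r (a_i^Tx)\, a_ia_i^T.
\end{equation}
By independence, $(a_1^Tx,\ldots,a_r^Tx)$ takes every value in $\kk^r$. Hence the slices span the same space as the matrices $a_ia_i^T$, and (i) follows. For (ii), note that $a_i(a_i^TX)$ is symmetric iff $a_i^TX$ is a multiple of $a_i^T$.
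\end{proof}

\begin{theorem} \label{th:cert}
A cubic form $f$ is a sum of independent cubes over $\kk$ if and only if $Z(f)$ contains a matrix which is simple over $\kk$.
\end{theorem}

\begin{proof}
If~(\ref{eq:decomp}) holds, take an invertible $A \in M_n(\kk)$ whose first rows are $a_1^T,\ldots,a_r^T$. By Lemma~\ref{lem:positive}, $Z(f)$ contains $A^{-1}\diag(1,\ldots,n)A$.

Conversely, let $X \in Z(f)$ have eigenvectors $v_1,\ldots,v_n \in \kk^n$ with distinct eigenvalues $\lambda_1,\ldots,\lambda_n$. For every $x$,
$$(\lambda_j-\lambda_i)\,v_i^TH(x)v_j=v_i^T\bigl(H(x)X-X^TH(x)\bigr)v_j=0.$$
Let $P$ be the invertible matrix with columns $v_1,\ldots,v_n$, and let $g(y)=f(Py)$. For $i \neq j$ we obtain $\partial^2 g/\partial y_i\partial y_j=v_i^TH(Py)v_j=0$. No monomial of $g$ involves two different variables, so $g=\sum_i \alpha_iy_i^3$. It remains to discard the zero terms, take cube roots of the other $\alpha_i$ in $\kk$, and substitute $y=P^{-1}x$.
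\end{proof}

\begin{example}
Let $f=2x_1^3+6cx_1x_2^2$ with $c$ real and nonzero; the cases $c=-1$ and $c=2$ appear in~\cite{KS}. The center consists of the matrices
$$X=\begin{pmatrix} \alpha & c\beta \\ \beta & \alpha \end{pmatrix},$$
and the leading principal minors of $G(X)$ are $2$ and $4c\beta^2$. Thus $f$ is always a sum of independent cubes over $\cc$, and it is one over $\rr$ exactly when $c>0$.
\end{example}

\section{Randomized algorithm} \label{sec:random}

The result announced in the abstract of~\cite{KS} is a randomized test over $\cc$. Such a test can be read directly from Theorem~\ref{th:cert}. Fix a finite set $\Omega \subseteq \cc$.
\begin{enumerate}
\item Compute a basis $B_1,\ldots,B_m$ of $Z(f)$.
\item Draw $c_1,\ldots,c_m$ independently and uniformly from $\Omega$. Accept if and only if $\det G(c_1B_1+\cdots+c_mB_m) \neq 0$.
\end{enumerate}

\begin{theorem}
If $f$ is a sum of independent cubes over $\cc$, it is accepted with probability at least $1-n(n-1)/|\Omega|$. Otherwise it is always rejected.
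\end{theorem}

\begin{proof}
The determinant at step 2 is a polynomial of degree at most $n(n-1)$ in $c_1,\ldots,c_m$. By Lemma~\ref{lem:hermite} and Theorem~\ref{th:cert}, it is a nonzero polynomial iff $f$ is a sum of independent cubes. By the Schwartz--Zippel lemma~\cite{Schwartz}, a nonzero polynomial of degree $D$ vanishes on at most a fraction $D/|\Omega|$ of $\Omega^m$.
\end{proof}

With $\Omega=\{1,\ldots,3n^2\}$, Section~\ref{sec:prelim} shows that both steps take polynomial time, in the algebraic model and in the bit model.

\section{Deterministic algorithm} \label{sec:deter}

We return to $\kk \in \{\rr,\cc\}$. By Lemma~\ref{lem:positive}, the equations of the center prescribe $r$ left eigenvectors of $X$ when $f$ is a sum of $r$ independent cubes. We will prescribe the remaining $n-r$ ourselves, choosing them among the standard basis vectors $e_1,\ldots,e_n$.
\begin{enumerate}
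\item Find $J \subseteq \{1,\ldots,n\}$ such that $(e_j)_{j \in J}$ is a basis of a complement of the space spanned by the columns of the slices.
\item Compute a basis $B_1,\ldots,B_m$ of the space
$$Z'=\{X \in Z(f) : X_{jk}=0 \text{ for all } j \in J \text{ and } k \neq j\}.$$
\item If $X(t)=B_1+tB_2+\cdots+t^{m-1}B_m$ is simple over $\kk$ for some $t \in \{1,\ldots,n^3\}$, accept and output $n-|J|$. If no such $t$ exists, reject.
\end{enumerate}

\begin{theorem} \label{th:deter}
This algorithm accepts exactly the sums of independent cubes over $\kk$, and its output is the number $r$ of terms in~(\ref{eq:decomp}).
\end{theorem}

\begin{proof}
Since $X(t) \in Z(f)$, every accepted form is a sum of independent cubes by Theorem~\ref{th:cert}.

Conversely, assume~(\ref{eq:decomp}). By Lemma~\ref{lem:positive}.(i), the rows $a_1^T,\ldots,a_r^T$ and $e_j^T$ $(j \in J)$ form an invertible matrix $A \in M_n(\kk)$. In particular, $r=n-|J|$. By Lemma~\ref{lem:positive}.(ii), a matrix $X$ lies in $Z'$ iff every row of $A$ is a left eigenvector of $X$, that is, iff $AXA^{-1}$ is diagonal. The matrices $AB_kA^{-1}$ therefore form a basis of the space of diagonal matrices. Hence $m=n$ and
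$$AX(t)A^{-1}=\diag(p_1(t),\ldots,p_n(t)),$$
where the polynomials $p_i \in \kk[t]$ have degree less than $n$. Their coefficient matrix is invertible, so they are pairwise distinct. At most $(n-1)\binom{n}{2}<n^3$ values of $t$ make two of them equal, and for any other $t \in \kk$ the matrix $X(t)$ is simple over $\kk$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Only the cost remains to be checked. At step 1 we take for $J$ the positions of the pivot columns in the last block of $(S_1\,|\cdots|\,S_n\,|\,I)$. Step 2 solves $O(n^3)$ linear equations in $n^2$ unknowns. Step 3 runs the test of Lemma~\ref{lem:hermite} at most $n^3$ times. The total is $O(n^7)$ operations, and comparisons occur only for $\kk=\rr$.

If $f$ is rational, the whole computation takes place in $\qq$. Steps 1 and 2 are Gaussian eliminations, so they take polynomial time and the $B_k$ have polynomial bit size. So do the matrices $X(t)$, since $m \leq n^2$ and $t \leq n^3$. By Section~\ref{sec:prelim}, step 3 takes polynomial time as well.
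\end{proof}

\begin{remark}
For a form of degree $d \geq 3$, take as slices the matrix coefficients of the monomials in $H(x)$. If $f=\sum_i \alpha_i(a_i^Tx)^d$ with the $\alpha_i \in \kk$ nonzero and the $a_i$ independent, then $H(x)=d(d-1)\sum_i \alpha_i(a_i^Tx)^{d-2}a_ia_i^T$, and the slices again span the same space as the $a_ia_i^T$. The same algorithm thus recognizes these forms, with the same proof. A form with $s$ monomials has at most $n^2s$ nonzero slices, so the time is polynomial when $f$ is given as a list of monomials.
\end{remark}

\section{The algorithms of Koiran and Skomra} \label{sec:KS}

The proof of Theorem~\ref{th:main} is complete. We now check that Theorem~\ref{th:cert} also accounts for the particular algorithms of~\cite{KS}, with the same bounds. Their test concerns a family of matrices, so in this section only we use the textbook fact that commuting matrices which are diagonalizable over $\kk$ have a common eigenbasis in $\kk^n$.

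\begin{proposition}[\cite{KS}] \label{prop:KS}
Let $h$ be a cubic form with slices $T_1,\ldots,T_n$, where $T_1$ is invertible, and put $M_k=T_1^{-1}T_k$. The form $h$ is equivalent to $P_3$ iff the $M_k$ commute and are diagonalizable over $\kk$.
\end{proposition}

\begin{proof}
If $h(x)=P_3(Ax)$ with $A$ invertible, then $T_k=6A^T\diag(Ae_k)A$ by~(\ref{eq:hessian}), so every $AM_kA^{-1}$ is diagonal.

Conversely, if the $M_k$ commute then
$$T_jM_k=T_1M_jM_k=T_1M_kM_j=T_kT_1^{-1}T_j=(T_jM_k)^T,$$
so they lie in $Z(h)$. The symmetry of third derivatives gives $T_ke_1=T_1e_k$. Thus $M_ke_1=e_k$, and $M_1,\ldots,M_n$ are linearly independent. In a common eigenbasis they span all the diagonal matrices, so $Z(h)$ contains a simple matrix. By Theorem~\ref{th:cert}, $h$ is a sum of $r$ independent cubes, and $r \geq \operatorname{rank} T_1=n$ by~(\ref{eq:hessian}).
\end{proof}

Both algorithms of~\cite{KS} apply this test to $h(x)=f(Rx)$ for some matrix $R$, and accept only if $T_1=R^TH(Re_1)R$ is invertible. Acceptance forces $R$ to be invertible, so an accepted $f$ is equivalent to $P_3$. Conversely, suppose that~(\ref{eq:decomp}) holds with $r=n$. By~(\ref{eq:hessian}) and Proposition~\ref{prop:KS}, the test succeeds whenever
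$$\det(R)\prod_{i=1}^n a_i^TRe_1 \neq 0.$$
The left-hand side is a nonzero polynomial of degree $2n$ in the entries of $R$. The randomized algorithm of~\cite{KS} draws these entries independently and uniformly from a finite set $\Omega$, and so accepts with probability at least $1-2n/|\Omega|$. The deterministic one takes for $R$ the identity matrix with its first column replaced by $(1,t,\ldots,t^{n-1})^T$. The left-hand side is then a nonzero polynomial in $t$ of degree at most $n(n-1)$, so any $n(n-1)+1$ values of $t$ include a successful one.

\end{document}
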